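\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\pE}{\operatorname{\widetilde{\mathbb{E}}}}
\newcommand{\A}{\bm{A}}
\newcommand{\x}{\bm{x}}
\newcommand{\va}{\bm{a}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Sum-of-Squares Barrier for Deterministic Restricted Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random $m\times n$ matrices, including partial random circulant matrices, are restricted isometries at sparsity $s$ nearly proportional to $m$. Proving the same for an explicit matrix is a central open problem in compressed sensing. This paper shows that low-degree sum-of-squares reasoning cannot prove it for \emph{any} matrix. If $n\geq m^{10/7}$ and $s\geq m^{6/7+\varepsilon}$, then every sum-of-squares certificate of the restricted isometry property has degree $m^{\Omega(\varepsilon)}$. The conclusion persists when the certificate may invoke arbitrary true counting inequalities at the loss of a factor of two. For ordinary certificates of bounded degree, and $n$ a large power of $m$, the barrier drops to $s=m^{2/3+\varepsilon}$. For matrices of nearly minimal coherence it drops to $s=m^{1/2+\varepsilon}$, which is sharp. The main tool extends a prescribed pair correlation to pseudomoments of polynomially large degree without using any randomness in the matrix.
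\end{abstract}

\section{Introduction}

Compressed sensing recovers a sparse vector from a number of linear measurements that is nearly proportional to its sparsity \cite{CRT,FR}. The usual sufficient condition on the measurement matrix is the \emph{restricted isometry property} (RIP). Gaussian matrices satisfy this condition with the optimal number of rows, and much work has gone into reaching the same performance with less randomness. For subsampled convolution with a random pulse, Rauhut, Romberg, and Tropp \cite{RRT} lowered the dependence on the sparsity $s$ from $s^2$ to $s^{3/2}$. Krahmer, Mendelson, and Rauhut \cite{KMR} then made it linear, up to logarithms.

The last step in this program, raised by Tao \cite{Tao} and recalled in the introduction of \cite{RRT}, is to dispense with randomness altogether. There are many candidate matrices, but the proofs are missing. Most attempts combine strong information about the matrix, such as character sum estimates, with eigenvalue bounds and the Cauchy--Schwarz inequality. The sum-of-squares proof system is the standard model for this kind of reasoning.

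Random matrices are believed to be hard to certify in this system. That belief has no bearing on Tao's problem, where we are free to design the matrix around the proof. We show that no design can succeed.

\subsection{Compressed Sensing}

Let $\A\in\R^{m\times n}$ have columns $\va_1,\dots,\va_n$. Its restricted isometry constant $\delta_s$ is the least number such that
\begin{equation}\label{eq:rip}
(1-\delta_s)\|\x\|_2^2\leq\|\A\x\|_2^2\leq(1+\delta_s)\|\x\|_2^2
\end{equation}
for every $\x$ with at most $s$ nonzero entries. When $\delta_{2s}$ is small, $\ell_1$-minimization recovers all $s$-sparse vectors stably \cite{FR}. Random matrices achieve this with $m\asymp s\log(n/s)$.

The simplest deterministic estimate uses the coherence $\mu(\A):=\max_{i\neq j}|\ip{\va_i}{\va_j}|$. For unit columns, Gershgorin's theorem gives $\delta_s\leq(s-1)\mu(\A)$. The Welch bound gives $\mu(\A)\geq(2m)^{-1/2}$ when $n\geq2m$, so this estimate stops at $s\approx\sqrt m$. Bourgain, Dilworth, Ford, Konyagin, and Kutzarova \cite{BDFKK} passed this \emph{square-root bottleneck} by a small power. K\"ummerle and Mixon \cite{KM} recently reached $s=m^{2/3-o(1)}$. In both constructions, $n$ is only slightly larger than $m$.

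\subsection{Sum-of-Squares Certificates}

We study proofs of the upper bound in \eqref{eq:rip}. Throughout the paper, $m\geq3$, $s\leq m\leq n$, and \emph{every column of $\A$ has norm at least one}. We suppose that
\begin{equation}\label{eq:upper}
\|\A\x\|_2^2\leq\Delta\quad\text{for all $s$-sparse unit vectors $\x$.}
\end{equation}
A matrix with $\delta_s\leq\delta<1$ meets these requirements after rescaling, with $\Delta=(1+\delta)/(1-\delta)$.

Let $\Sigma$ be the set of vectors with exactly $s$ nonzero entries, each equal to $\pm s^{-1/2}$. A real function of $\x$ has \emph{order $d$} if it is a sum of functions that each depend on at most $d$ coordinates. It is a \emph{counting function} of order $d$ if, in addition, these summands are nonnegative and their sum is at most one on $\Sigma$. A \emph{certificate of degree $d\geq1$} for \eqref{eq:upper} is an identity
\begin{equation}\label{eq:cert}
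\Delta-\|\A\x\|_2^2=\sum_i f_i(\x)^2+\sum_j\bigl(2-g_j(\x)\bigr)\,h_j(\x)^2\qquad\text{for all }\x\in\Sigma,
\end{equation}
where the $f_i$ and $h_j$ have order $d$ and the $g_j$ are counting functions of order $d$. The certificate is \emph{plain} if the second sum is absent. These functions may depend on $\A$ in any manner, so all facts about the matrix come for free. Only the reasoning about $\x$ is restricted.

Plain certificates include the usual semidefinite hierarchy \cite{Las}. Indeed, consider a sum-of-squares proof of \eqref{eq:upper}, of polynomial degree $2d$, from the axioms $w_i^2=w_i$, $w_ix_i=x_i$, $\sum_iw_i\leq s$, and $\|\x\|_2^2=1$. Substituting $w_i=sx_i^2$ and restricting to $\Sigma$ produces a plain certificate of degree $d$.

Our main result applies to every matrix.

\begin{theorem}\label{th:high}
If \eqref{eq:upper} holds and has a certificate of degree $d$, then
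\[
s\leq C_1\,(d\,\Delta\log m)^{210}\,\max\Bigl\{m^{6/7},\ m\,(m/n)^{1/3}\Bigr\},
\]
where $C_1$ is a universal constant.
\end{theorem}

Thus a certified restricted isometry loses a power of the aspect ratio $n/m$, where a random matrix loses only its logarithm. For $n\geq m^{10/7}$, a certificate at sparsity $m^{6/7+\varepsilon}$ needs degree $m^{\Omega(\varepsilon)}$, even if we settle for $\Delta=m^{o(1)}$.

When the degree is bounded and the matrix is wide, the barrier comes earlier.

\begin{theorem}\label{th:wide}
Fix $d$ and $\varepsilon\in(0,1)$, and let $m$ be sufficiently large. Suppose that \eqref{eq:upper} holds and has a certificate of degree $d$. Assume that $n\geq m^{C_2d/\varepsilon^2}$ if the certificate is plain, and that $n\geq m^{C_2d^2\log(m)/\varepsilon^2}$ otherwise. Then
\[
s\leq m^{\varepsilon}\min\bigl\{\Delta^{4/3}m^{2/3},\ \Delta\,\mu(\A)\,m\bigr\}.
\]
Here $C_2$ is a universal constant.
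\end{theorem}

The method also gives information at constant aspect ratio. An $m\times2m$ \emph{equiangular tight frame}, such as the Paley frame, has unit columns, $\A\A^*=2\Id$, and $|\ip{\va_i}{\va_j}|=(2m-1)^{-1/2}$ for $i\neq j$.

\begin{theorem}\label{th:etf}
Let $\A$ be an $m\times2m$ equiangular tight frame, and set $q=\lceil C_3\,d\log m\rceil$ for a universal constant $C_3$. If $s\geq q^{130}m^{5/6}$, then every certificate of degree $d$ has $\Delta\geq1+q^{-12}$.
\end{theorem}

To prove these results, we regard a sparse vector as a gas of signed particles, and we prescribe a pair correlation that makes $\|\A\x\|_2$ large. If $\A$ has the RIP, no actual gas behaves in this way. Nevertheless, we can write down higher correlation functions that assign nonnegative values to all low-degree squares. For Theorem~\ref{th:high}, these functions are sums over graphs with a three-connectivity property, and the key estimate is a worst-case bound for the operator attached to such a graph.

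\subsection{Discussion}

These theorems limit a method of proof. They do not construct matrices, and they leave open a solution of Tao's problem by other means.

\begin{description}
\item[Explicit constructions.] Suppose a construction achieves $m\leq s^{7/6-\varepsilon}$ for $n=m^2$. By Theorem~\ref{th:high}, the semidefinite hierarchy certifies it only at a level whose size is $\exp(m^{\Omega(\varepsilon)})$. The same holds for every realization of every random ensemble, so drawing matrices until one passes the test does not help. Complex matrices are covered by stacking real and imaginary parts.

\item[Counting inequalities.] An upper bound on the number of bounded-size configurations inside every $s$-element set is a counting function, once it is normalized. Incidence theorems, bounds on additive energy, and bounds on the density of small subgraphs have this form. A certificate may use them regardless of how they are proved. For example, suppose the columns have unit norm and $\sum_{i\neq j}|\ip{\va_i}{\va_j}x_ix_j|\leq\delta$ on $\Sigma$, as in \cite{KM}. Then \eqref{eq:cert} holds with $d=2$ and $\Delta=1+2\delta$, because a nonnegative function of two coordinates is a square.

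\item[Sharpness.] For the same reason, Gershgorin's estimate is a plain certificate of degree two. The coherence term in Theorem~\ref{th:wide} is therefore sharp, up to $m^{\varepsilon+o(1)}$, when the columns have unit norm and $\mu(\A)=m^{-1/2+o(1)}$. Partial random circulant matrices with polynomially many columns have this coherence, by the case $s=2$ of \cite{RRT}. When they are wide, bounded-degree plain certificates stop at $s=m^{1/2+\varepsilon}$, although the RIP persists to $s=m^{1-o(1)}$. We do not know whether the exponents $6/7$ and $2/3$ are optimal.

\item[The Paley frame.] This frame is conjectured to have the RIP at nearly linear sparsity \cite{BFMW}. Theorem~\ref{th:etf} shows that degree $m^{o(1)}$ cannot certify any power saving $\delta_s\leq m^{-c}$ when $s\geq m^{5/6+\varepsilon}$. It does not exclude a certificate for a constant bound on $\delta_s$.
\end{description}

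\subsection{Relationship with previous work}

Deciding the RIP is hard in the worst case \cite{BDMS}, and approximating it is hard under the planted clique hypothesis \cite{KZ}. Ding, Kunisky, Wein, and Bandeira \cite{DKWB} give evidence that Gaussian matrices are hard to certify beyond $s\approx\sqrt m$. Potechin and Rajendran \cite{PR} prove sum-of-squares lower bounds for the related problem of sparse principal components with random data. None of these results rules out a specially designed matrix.

Barriers that hold for all matrices were known for narrower methods. They include one for a verifiable recovery condition of Juditsky and Nemirovski \cite{JN}. The closest result is due to K\"ummerle and Mixon \cite{KM}, who show that arguments using only the moduli of the Gram entries stop at $s=m^{2/3}$. For sufficiently wide matrices, Theorem~\ref{th:wide} extends their barrier to certificates that exploit cancellation. Deterministic extensions of degree-two pseudomoments on the hypercube appear in \cite{MRX}, to degree four, and in \cite{Kun}, to higher degree under further incoherence hypotheses.

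Our proofs use several earlier ideas. The factorization along extreme vertex separators comes from the planted clique lower bound \cite{BHKKMP}. Expansions of higher correlations in terms of the pair correlation are classical in the theory of fluids \cite{MH}, and Section~\ref{sec:wide} uses Kirkwood's superposition formula \cite{Kir}. The product $\star$ is taken from \cite{KK}. Lemma~\ref{lem:norm} refines the sequential contraction method of Mingo and Speicher \cite{MS}.

\section{Proof of Theorem~\ref{th:high} (High Degree)}

A certificate restricts to any set of at least $s$ columns. After discarding at most half of the columns, we may assume that $s$ divides $n$. We may also assume $s\geq2$. By duality, \eqref{eq:upper} implies
\begin{equation}\label{eq:dual}
\sum_{j\in J}\ip{\bm z}{\va_j}^2\leq\Delta\|\bm z\|_2^2\qquad\text{for $\bm z\in\R^m$ and $|J|\leq s$.}
\end{equation}
In particular, $1\leq\|\va_j\|_2^2\leq\Delta$.

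\subsection{Point process representation}\label{sec:points}

Let $\nu$ be the uniform probability measure on $\Omega:=\{\pm1,\dots,\pm n\}$. Put $\va_{-i}:=-\va_i$ and $G(p,p'):=\ip{\va_p}{\va_{p'}}$. For a parameter $\ell\in(0,1]$, define the intensity measure $\lambda:=\ell s\nu$. Its total mass is at most $m$.

A \emph{configuration} $Y$ is a finite list of points of $\Omega$, possibly with repetitions. Functions of configurations are always real and symmetric, and subconfigurations are specified by sets of positions in the list. Define
\[
\int F\dd\pi:=\sum_{j\geq0}\frac1{j!}\int_{\Omega^j}F\dd\lambda^j
\quad\text{and}\quad
(F\star F')(Y):=\sum_{Y_1\cup Y_2=Y}F(Y_1)F'(Y_2),
\]
where $Y_1$ and $Y_2$ may overlap. Writing concatenation as juxtaposition, we have
\begin{equation}\label{eq:star}
\int(F\star F)\rho\dd\pi=\iiint F(XZ)F(YZ)\,\rho(XYZ)\dd\pi(X)\dd\pi(Y)\dd\pi(Z).
\end{equation}

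A \emph{correlation function of depth $D\geq1$ and defect $\zeta$} is a function $\rho$ on configurations with at most $2D$ points such that $\rho(\emptyset)=1$, $|\rho|\leq2$, and
\[
\int(F\star F)\rho\dd\pi\geq-\zeta\int F^2\dd\pi
\]
for every $F$ supported on configurations with at most $D$ points. Its \emph{energy} is
\[
\Gamma:=\iint_{p'\neq\pm p}G(p,p')\,\rho(p,p')\dd\nu(p)\dd\nu(p').
\]
The next result, proved in Appendix~\ref{app}, converts energy into a lower bound on $\Delta$.

\begin{proposition}[Rounding]\label{prop:round}
Suppose that \eqref{eq:cert} is a certificate of degree $d$. Let $k\geq12d^2\log m$ be an integer; for a plain certificate, $k\geq d$ suffices. Suppose there is a correlation function of depth $D$, defect $\zeta$, and energy $\Gamma\geq0$, where
\begin{equation}\label{eq:roundhyp}
32k\ell\leq1\quad\text{and}\quad4(s+1)^k\bigl(\zeta+(16k\ell)^D\bigr)\leq1.
\end{equation}
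Then $\Delta\geq1+\ell^2s\Gamma/(16D^2)$.
\end{proposition}

Most of our effort goes into constructing correlation functions.

\begin{proposition}[Extension]\label{prop:ext}
Let $K$ be a symmetric kernel on $\Omega$ with $K(-p,p')=-K(p,p')$, viewed as an operator on $L^2(\lambda)$. Suppose that
\[
|K|\leq\theta,\qquad\max_p\int K(p,p')^2\dd\lambda(p')\leq t^2,\qquad-\tfrac12\Id\preceq K\preceq\Lambda\Id,
\]
where $\theta\leq1$ and $t,\Lambda\geq1$. Let $T\geq2D\geq2$, with $T$ and $D$ integers, and assume that
\begin{equation}\label{eq:eta}
\eta:=\Lambda(\theta t^4)^{1/12}\leq\frac1{16T^6}.
\end{equation}
Then there is a correlation function of depth $D$ and defect $3(Tm)^D2^{-T}$ that satisfies $\rho(p,p')=1+K(p,p')$.
\end{proposition}

The proof occupies the next four subsections.

\subsection{A graph expansion}

Consider a finite simple graph $H$ in which some vertices are numbered \emph{roots} and the others are \emph{free}. A \emph{fan} at a free vertex $v$ consists of three paths from $v$ to roots, any two of which meet only at $v$. We always stop these paths at the first root they reach. The graph is \emph{admissible} if every free vertex has a fan.

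Attach a variable $p_v\in\Omega$ to each vertex. Let $\phi_H$ be the integral of $\prod_{uv\in E(H)}K(p_u,p_v)$ over the free variables with respect to $\lambda$. For $j\leq2D$, define
\begin{equation}\label{eq:rho}
\rho(p_1,\dots,p_j):=\sum_H\frac{\phi_H(p_1,\dots,p_j)}{|\Aut H|}.
\end{equation}
The sum runs over isomorphism classes of admissible graphs with $j$ roots and at most $T$ edges, and isomorphisms fix the roots. An admissible graph with at most two roots has no free vertex. Hence $\rho(\emptyset)=1$ and $\rho(p,p')=1+K(p,p')$.

A \emph{shape} is a graph with two lists $U$ and $V$, each consisting of distinct vertices. The lists may overlap, and the roots are $U\cup V$. A shape defines an operator $M_H$ through
\[
\ip{F}{M_HF'}:=\int F(p_U)\,F'(p_V)\prod_{uv\in E(H)}K(p_u,p_v)\prod_v{\rm d}\lambda(p_v).
\]
Let $F_a$ be the restriction of $F$ to $\Omega^a$. Two lists of lengths $a$ and $b$ can share $c$ vertices in $\binom ac\binom bc\,c!$ ways. Thus \eqref{eq:star} becomes
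\begin{equation}\label{eq:shapes}
\int(F\star F)\rho\dd\pi=\sum_{a,b\leq D}\frac1{a!\,b!}\sum_{H}\frac{\ip{F_a}{M_HF_b}}{|\Aut H|},
\end{equation}
where $H$ runs over admissible shapes with $|U|=a$, $|V|=b$, and at most $T$ edges.

We need a crude count. An admissible graph with $e$ edges has at most $e$ free vertices. There are at most $(T+e)^{2e}$ such graphs on a given set of at most $2D$ roots. For given $a,b\leq D$, it follows that
\begin{equation}\label{eq:count}
\#\{\text{admissible shapes with $e$ edges}\}\leq T^a(T+e)^{2e}.
\end{equation}

\subsection{The norm of a shape}

A shape is \emph{linked} if $|U|=|V|=r$ and there are $r$ vertex-disjoint paths from $U$ to $V$. Paths of length zero are allowed. We call these the \emph{linking paths}. Each of them meets $U$ only at its start and $V$ only at its end. A \emph{strand} is a connected component consisting of one edge between $U\setminus V$ and $V\setminus U$.

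\begin{lemma}\label{lem:norm}
If an admissible linked shape $H$ has $e$ edges and no strands, then $\|M_H\|\leq\eta^e$.
\end{lemma}

\begin{proof}
Let $w$ be the number of vertices outside $U$, which is also the number outside $V$. Put $\xi:=e-w$. We prove that every admissible linked shape, with or without strands, satisfies
\begin{equation}\label{eq:excess}
\|M_H\|\leq\Lambda^e(\theta t^4)^{\xi/3}.
\end{equation}
To see that this suffices, write
$2\xi=\sum_v(\deg v-\mathbf 1_{v\notin U}-\mathbf 1_{v\notin V})$.
Each summand is at least $\frac12\deg v$, except that it vanishes when $v\in U\triangle V$ has degree one. An edge with two such ends is a strand. In the absence of strands, therefore, $\xi\geq e/4$, and the lemma follows.

Since $K$ is odd, $M_H=0$ if a free vertex has odd degree. We may assume that all free vertices have degree at least four.

\emph{Reductions.} We argue by induction on $e$. In each of the following cases, the smaller shapes are again admissible and linked.
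\begin{enumerate}
\item If an edge lies inside $U$, delete it. This costs a factor $\theta\leq(\theta t^4)^{1/3}$ and lowers $\xi$ by one.
\item If $u\in U\setminus V$ has degree one, its neighbor lies on its linking path and outside $U$. Delete $u$ and put the neighbor in its place in $U$. This costs a factor $\|K\|\leq\Lambda$ and preserves $\xi$.
\item Suppose that $U\setminus V\neq\emptyset$ and that a nonempty set $P$ of free vertices has all its outside neighbors in $U$. The linking paths avoid $P$, as do the fans at the other free vertices. Then $M_H=M_{H_1}M_{H-P}$, where $H_1$ has vertex set $U\cup P$, has the edges that meet $P$, and has both lists equal to $U$. Both factors have fewer edges than $H$, and $\xi$ is additive.
\end{enumerate}
The first two reductions also apply to $V$. Assume that no reduction applies. Then $U$ spans no edge, and every vertex of $U\triangle V$ has degree at least two.

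\emph{Ordering.} We order the vertices so that $U\setminus V$ comes first, each vertex outside $U$ has an earlier neighbor, and each vertex outside $V$ has a later neighbor. Begin with $U\setminus V$, followed by the other vertices of the linking paths in their natural order. If vertices remain, take a connected component $P$ of the remainder. By admissibility, $P$ has at least three neighbors that are already placed. By the third reduction, one of them lies outside $U\setminus V$. Hence there is a path with nonempty interior in $P$ that joins placed vertices $u<v$, where $v\notin U\setminus V$. Insert this interior, in path order, just before $v$, and repeat.

\emph{Contraction.} Say that $u\notin V$ \emph{expires at} $v$ if $v$ is its last neighbor. Let $c_v$ be the number of vertices that expire at $v$, so that $\sum_vc_v=w$. Starting from a function of $p_U$, we compute its image under $M_H^*$ by visiting the vertices in order. At $v$ we do the following.
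\begin{itemize}
\item If $v\notin U$ and $c_v>0$, apply the operator $K$ to the variable of one expiring vertex, which turns that variable into $p_v$. We call this a \emph{slide}. It has norm at most $\Lambda$.
\item If $v\notin U$ and $c_v=0$, introduce $p_v$ by multiplying by $K(p_u,p_v)$ for one earlier neighbor $u$. This map between $L^2$ spaces has norm at most $t$.
\item For each remaining $u$ that expires at $v$, integrate out $p_u$ against $K(p_u,p_v)$. This is the adjoint of a map of the preceding type, so it has norm at most $t$.
\item Multiply by $K(p_u,p_v)$ for each unused edge to an earlier neighbor $u$. Each multiplication has norm at most $\theta$.
\end{itemize}
Suppose there are $\sigma$ slides. Then there are $\beta=w-\sigma$ operations of each of the next two types, and $\gamma=e-\sigma-2\beta$ of the last type. Thus $\|M_H\|\leq\Lambda^\sigma t^{2\beta}\theta^\gamma$ and $\beta+\gamma=\xi$. Moreover,
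\[
2\gamma-\beta=2e-5w+3\sigma=\sum_v\bigl(\deg v-2\cdot\mathbf 1_{v\notin U}-2\cdot\mathbf 1_{v\notin V}-c_v+3\cdot\mathbf 1_{\text{slide at }v}\bigr).
\]
Every summand is nonnegative. For $v\in U\cap V$, use $c_v\leq\deg v$. For $v\in U\setminus V$, use $\deg v\geq2$ and $c_v=0$, which holds because $v$ has no earlier neighbor. For $v\in V\setminus U$, use $\deg v\geq2$ and $c_v\leq\deg v$. For free $v$, use $\deg v\geq4$ and $c_v\leq\deg v-1$, which holds because $v$ has a later neighbor. We conclude that $\gamma\geq\xi/3$ and $\beta\leq2\xi/3$, which proves \eqref{eq:excess}.
\end{proof}

Take both $U$ and $V$ to be the list of all roots. Then $M_H$ is multiplication by $\phi_H$, so every admissible graph with $e$ edges satisfies
\begin{equation}\label{eq:pointwise}
|\phi_H|\leq\eta^e.
\end{equation}
In particular, $|\rho|\leq\sum_{e\geq0}(4T^2\eta)^e\leq2$.

\subsection{Factorization along separators}

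Given a shape and a vertex set $P$ disjoint from $V$, put $\partial P:=(U\cup N(P))\setminus P$, where $N(P)$ is the set of neighbors of $P$. The set $\partial P$ meets every path from $U$ to $V$. Conversely, any set with this property contains $\partial P$, where $P$ consists of the vertices that can be reached from $U$ while avoiding it. By Menger's theorem, $r:=\min_P|\partial P|$ is the maximum number of disjoint paths from $U$ to $V$.

The function $|\partial P|=|U\cup P\cup N(P)|-|P|$ is submodular, so its minimizers are closed under intersection. Let $R$ be the smallest minimizer, and put $S:=\partial R$. Define $R'$ and $S'$ in the same way with $U$ and $V$ exchanged. Then $|S|=|S'|=r$.

Call a shape a \emph{left shape} if $V$ spans no edge, $S=V$, and $R$ is the complement of $V$. Given a left shape $H_1$, a linked shape $H_2$, and a left shape $H_3$ of matching sizes, we glue the second list of $H_1$ to the first list of $H_2$, and the second list of $H_3$ to the second list of $H_2$. The result is a shape $H$ with $M_H=M_{H_1}M_{H_2}M_{H_3}^*$.

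\begin{lemma}\label{lem:factor}
Up to isomorphism, gluing is a bijection from such triples to shapes $H$ equipped with orderings of $S$ and $S'$. The shape $H$ is admissible if and only if $H_1$, $H_2$, and $H_3$ are admissible.
\end{lemma}

\begin{proof}
Start with $H$. The set of vertices reachable from $U$ while avoiding $S'$ is a minimizer, so it contains $R$. This set is disjoint from $R'\cup S'$. Hence $R$ misses $R'\cup S'$, and likewise $R'$ misses $R\cup S$. Let $H_1$ consist of $R\cup S$ and the edges that meet $R$, with lists $U$ and $S$. It is a left shape by the minimality of $R$. Define $H_3$ symmetrically, and let $H_2:=H-(R\cup R')$, with lists $S$ and $S'$. Each of $r$ disjoint paths from $U$ to $V$ meets $S$ once and $S'$ once, and the segment between these visits lies in $H_2$. So $H_2$ is linked.

Conversely, start with a triple glued along lists of length $r$. Each piece has $r$ disjoint paths between its two lists, and these join to form $r$ disjoint paths across $H$. The vertices of $H_1$ outside its second list therefore form a minimizer in $H$, and no proper subset does. They must form $R$. The same argument identifies $R'$. This proves the first claim.

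If $H$ is admissible, we obtain a fan at any free vertex of a piece by stopping its fan in $H$ at the roots of that piece. Now suppose the pieces are admissible. A fan at a free vertex of one piece extends to a fan in $H$: continue any path that ends in $S$ or $S'$ along the $r$ disjoint paths, away from that piece.

It remains to treat a vertex $v\in S$ that is free in $H$; the case of $S'$ is symmetric. One of the $r$ disjoint paths leads from $v$ to $V$ and avoids $R$. We claim that two more paths lead from $v$ to $U$ through $R$ and meet only at $v$. If not, Menger's theorem gives a set $Z\subseteq R$ with $|Z|\leq1$ that blocks all such paths. Let $P$ be the set of vertices reachable from $U$ within $R\setminus Z$. Then $\partial P\subseteq(S\setminus\{v\})\cup Z$. So $P\subseteq R$ is a minimizer, and $P\neq R$ because $v\notin\partial P$. This contradicts the choice of $R$.
\end{proof}

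\subsection{Positivity}

The \emph{core} of a linked shape is what remains after deleting its strands and isolated vertices. For $r\leq D$, let $Q_r$ be the sum of $M_H/|\Aut H|$ over admissible linked shapes with $|U|=r$ whose core has at most $T$ edges. Let $B_r$ be the part of this sum in which $H$ equals its core. Then $B_0=1$. A core with $|U|=j$ has at least $j/2$ edges, so Lemma~\ref{lem:norm} and \eqref{eq:count} give
\[
\|B_j\|\leq T^j\sum_{e\geq j/2}(4T^2\eta)^e\qquad\text{for }j\geq1.
\]
To build a linked shape, choose the positions of the core in $U$ and in $V$, match the remaining positions, and join each matched pair by an identification or by a strand. For symmetric $\Psi$, it follows that
\[
\ip{\Psi}{Q_r\Psi}=\sum_{j=0}^r\binom rj^2(r-j)!\,\bigl\langle\Psi,\bigl(B_j\otimes(\Id+K)^{\otimes(r-j)}\bigr)\Psi\bigr\rangle.
\]
The term $j=0$ is nonnegative. Since $\Id\preceq2(\Id+K)$, the $j$th term has modulus at most $(2D)^j\|B_j\|$ times the term $j=0$. By \eqref{eq:eta},
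\[
\sum_{j=1}^r(2D)^j\|B_j\|\leq\sum_{e\geq1}2e\,(4T^6\eta)^e\leq\frac89.
\]
Therefore $\ip{\Psi}{Q_r\Psi}\geq0$.

Now define the symmetric functions
\[
\Psi_r:=\sum_{a\leq D}\frac1{r!\,a!}\sum_{H}\frac{M_H^*F_a}{|\Aut H|},
\]
where $H$ runs over admissible left shapes with $|U|=a$, $|V|=r$, and at most $T$ edges. We expand the nonnegative number $\sum_{r\leq D}\ip{\Psi_r}{Q_r\Psi_r}$ using Lemma~\ref{lem:factor}. For a glued shape $H$, the group $\Aut H$ acts on the $(r!)^2$ pairs of orderings of $S$ and $S'$. The orbits are the triples that glue to $H$, and the stabilizers are $\Aut H_1\times\Aut H_2\times\Aut H_3$. Hence each shape that occurs has total coefficient $1/(a!\,b!\,|\Aut H|)$, as in \eqref{eq:shapes}.

Every shape in \eqref{eq:shapes} occurs in this expansion. The additional shapes are admissible and have $T<e\leq4T$ edges. For these, \eqref{eq:pointwise} and the Cauchy--Schwarz inequality give $\|M_H\|\leq m^D\eta^e$. By \eqref{eq:count}, their total contribution has modulus at most
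\[
(Tm)^D\sum_{e>T}(25T^2\eta)^e\Bigl(\sum_{a\leq D}\frac{\|F_a\|}{a!}\Bigr)^2\leq3(Tm)^D2^{-T}\int F^2\dd\pi.
\]
This proves Proposition~\ref{prop:ext}.

\subsection{Denouement}\label{sec:end}

Let $\alpha:=\min\{n/m,m^{3/7}\}$, computed before any columns are discarded, so that afterwards $n\geq\alpha m/2$. Let $q:=\lceil C\,d\Delta\log m\rceil$ for a large universal constant $C$. We assume that
\[
s\geq q^{210}\,m\,\alpha^{-1/3}
\]
and derive a contradiction. The assumption implies $\alpha\geq q^{630}$ and $s\geq\alpha^2$. Choose
\begin{equation}\label{eq:params}
k=q^3,\qquad\ell=\frac1{32q^3},\qquad D=q^4,\qquad T=q^5.
\end{equation}
For large $C$, the defect in Proposition~\ref{prop:ext} is at most $2^{-D}$, and \eqref{eq:roundhyp} holds.

Put $\bm W:=n^{-1}\A\A^*=\int\va_p\va_p^*\dd\nu$, and note that $\tr\bm W\geq1$. Introduce the regularized Gram kernel
\[
G_0(p,p'):=\ip{\va_p}{(\Id+m\bm W)^{-1}\va_{p'}}.
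\]
On $L^2(\nu)$ it satisfies $0\preceq G_0\preceq m^{-1}\Id$, and $\int G_0(p,p')^2\dd\nu(p')\leq\Delta/m$. The Cauchy--Schwarz inequality gives
\[
\iint GG_0\dd\nu^2=\tr\bigl[\bm W^2(\Id+m\bm W)^{-1}\bigr]\geq\frac{(\tr\bm W)^2}{m+m\tr\bm W}\geq\frac1{2m}.
\]

Set $\mu:=q^{16}/\alpha$, so that $\Delta/\sqrt s\leq\mu\leq1$. Call $(p,p')$ \emph{exceptional} if $p'=\pm p$ or $|G_0(p,p')|>\mu$. By \eqref{eq:dual}, the squared entries of a row of $G$ or $G_0$ sum to at most $\Delta^2$ over any $s$ columns of $\A$. Hence the exceptional partners of a fixed $p$ come from at most $s$ columns. Over these partners,
\[
\int|G_0|\dd\nu\leq\frac{2\Delta^2}{\mu n}\quad\text{and}\quad\int|GG_0|\dd\nu\leq\frac{\Delta^2}n\leq\frac1{4m}.
\]

Let $\Lambda:=q^{13}$ and $\kappa:=\Lambda m/(2\ell s)=16q^{16}m/s$. Define $K$ to be zero on exceptional pairs and $\kappa G_0$ elsewhere. On $L^2(\lambda)$, we have $0\preceq\kappa G_0\preceq\frac12\Lambda\Id$. Schur's test gives $\|K-\kappa G_0\|\leq\Lambda m\Delta^2/(\mu n)\leq2/q$. Thus $-\frac12\Id\preceq K\preceq\Lambda\Id$. We may take
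\[
\theta=\kappa\mu=\frac{16q^{32}m}{\alpha s}\quad\text{and}\quad t^2=\frac{8q^{30}m}{s}.
\]
Then
\[
\eta^{12}=2^{10}q^{248}\frac{m^3}{\alpha s^3}\leq2^{10}q^{-382}\leq(16T^6)^{-12}.
\]
Proposition~\ref{prop:ext} supplies a correlation function. Its energy is $\Gamma=\iint GK\dd\nu^2\geq\kappa/(4m)$. Proposition~\ref{prop:round} now yields
\[
\Delta\geq\frac{\ell\Lambda}{128D^2}=2^{-12}q^2>q\geq\Delta.
\]
This contradiction proves Theorem~\ref{th:high}.

\section{Proof of Theorem~\ref{th:wide} (Wide Matrices)}\label{sec:wide}

When $n$ is large, exceptional pairs are so rare that we can do without free vertices. Let $k:=d$ for a plain certificate, and let $k:=\lceil12d^2\log m\rceil$ otherwise. Put $\mu:=\min\{\mu(\A),\Delta/\sqrt s\}$. The Welch bound gives $\mu\geq(2m)^{-1/2}$. Both conclusions of the theorem follow from
\begin{equation}\label{eq:widegoal}
\Delta\geq\frac s{m^{1+\varepsilon}\mu}.
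\end{equation}
This is immediate if $\Delta>m$, so assume $\Delta\leq m$. Choose
\[
\ell=m^{-\varepsilon/4},\qquad\kappa=\ell/\mu,\qquad D=\lceil16k/\varepsilon\rceil,\qquad T=\lceil16D/\varepsilon\rceil.
\]
For large $m$, both $16k\ell$ and $D^2\ell$ are at most $m^{-\varepsilon/8}$. For large $C_2$, we have $n\geq m^{10T}$.

Call $(p,p')$ exceptional if $p'=\pm p$ or $|G(p,p')|>\mu$. By \eqref{eq:dual}, exceptional pairs have $\nu^2$-measure at most $s/n$, and they contribute at most $\Delta^2/n$ to $\iint G^2\dd\nu^2\geq1/m$. Let $K$ be zero on exceptional pairs and $\kappa G$ elsewhere, so that $|K|\leq\ell$. Define
\[
\rho(p_1,\dots,p_j):=\exp\sum_{i<i'}K(p_i,p_{i'})\qquad\text{for }j\leq2D.
\]
Then $\frac12\leq\rho\leq2$. By sign symmetry, the energy satisfies
\[
\Gamma=\iint G\sinh K\dd\nu^2\geq\iint GK\dd\nu^2\geq\frac\kappa{2m}.
\]

To bound the defect, write $K(X,Y):=\sum_{p\in X,\,p'\in Y}K(p,p')$, and define $G(X,Y)$ likewise. Then
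\[
\rho(XYZ)=\rho(Z)^{-1}\rho(XZ)\,\rho(YZ)\exp K(X,Y).
\]
By the Schur product theorem, the kernel $\sum_{j<T}(\kappa G(X,Y))^j/j!$ is positive semidefinite. Let $E(X,Y)$ be its difference from $\exp K(X,Y)$ on configurations with at most $D$ points. If no exceptional pair joins $X$ to $Y$, then $|E|\leq2(D^2\ell)^T\leq2m^{-2D}$. The remaining pairs $(X,Y)$ form a fraction at most $D^2s/n$ of the total measure. There $|\kappa G(X,Y)|\leq\kappa D^2\Delta\leq m^2$, so $|E|\leq2m^{2T}$. Configurations with at most $D$ points have $\pi$-measure at most $3m^D$. Therefore
\[
\|E\|_{L^2(\pi\times\pi)}\leq3m^D\Bigl(2m^{-2D}+2m^{2T}D\sqrt{s/n}\Bigr)\leq12m^{-D}.
\]
Apply this estimate in \eqref{eq:star} for each fixed $Z$ to obtain
\[
\int(F\star F)\rho\dd\pi\geq-96m^{-D}\iint F(XZ)^2\dd\pi(X)\dd\pi(Z)\geq-96(2/m)^D\int F^2\dd\pi.
\]
Both this defect and $(16k\ell)^D$ are at most $m^{-2k}$, so \eqref{eq:roundhyp} holds. Proposition~\ref{prop:round} gives $\Delta\geq\ell^3s/(32D^2m\mu)$, which implies \eqref{eq:widegoal} for large $m$.

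\section{Proof of Theorem~\ref{th:etf} (Equiangular Frames)}

Use the parameters \eqref{eq:params}. After we discard columns so that $s$ divides $n$, we have $m\leq n\leq2m$ and $\|\A^*\A-\Id\|\leq1$. Put $\kappa:=n/(2\ell s)$. Let $K$ be zero when $p'=\pm p$ and $\kappa G$ elsewhere. Then $\|K\|\leq\frac12$ on $L^2(\lambda)$, and we may take $\Lambda=1$, $\theta=\kappa/\sqrt m$, and $t^2=\kappa$. Since $\kappa\leq32q^3m/s$,
\[
\eta^{12}=\kappa^3/\sqrt m\leq2^{15}q^{-381}\leq(16T^6)^{-12}.
\]
Proposition~\ref{prop:ext} supplies a correlation function with energy $\Gamma=\kappa(1-1/n)/(2m-1)\geq\kappa/(4m)$. Proposition~\ref{prop:round} gives $\Delta-1\geq\ell/(128D^2)=2^{-12}q^{-11}\geq q^{-12}$.

\appendix

\section{From correlation functions to sparse vectors}\label{app}

We prove Proposition~\ref{prop:round} by constructing a linear functional $\pE$ that is nonnegative on the right-hand side of \eqref{eq:cert}.

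\paragraph{Blocks.} Split the columns into $s$ groups of equal size, and let $\Omega_1,\dots,\Omega_s$ be the corresponding blocks of signed columns. A random split separates each pair of distinct columns with the same probability, which is at least $\frac12$. So we can fix a split with
\begin{equation}\label{eq:split}
\sum_{b\neq b'}\iint_{\Omega_b\times\Omega_{b'}}G\rho\dd\nu^2\geq\frac\Gamma2.
\end{equation}
A point $(p_1,\dots,p_s)\in\prod_b\Omega_b$ determines a vector $\x\in\Sigma$ with $\A\x=s^{-1/2}\sum_b\va_{p_b}$. A function of $d$ coordinates of $\x$ depends on at most $d$ blocks, and from now on we measure order in blocks.

Let $\E$ and $\|\cdot\|$ denote the uniform average and its $L^2$ norm on $\prod_b\Omega_b$. A function $f$ of order $j$ has an orthogonal (Hoeffding) decomposition $f=\sum_{|J|\leq j}f_J$, where $f_J$ depends only on the blocks in $J$. Consequently,
\begin{equation}\label{eq:hoeff}
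\Bigl(\sum_J\|f_J\|\Bigr)^2\leq(s+1)^j\|f\|^2.
\end{equation}

\paragraph{The functional.} For each block, independently and uniformly, draw a linear order on $\Omega_b$, a default point in $\Omega_b$, and an integer $i_b\in\{1,\dots,2D\}$. Write $\omega$ for all of these choices. Given a configuration $Y$, let $P_b(Y)$ be its $i_b$th point in $\Omega_b$, counted with multiplicity in the chosen order. If there are fewer than $i_b$ such points, use the default. Put $P=(P_1,\dots,P_s)$.

The construction is symmetric under permutations of each block. Hence $P(Y)$ is uniform on $\prod_b\Omega_b$ whenever $Y$ consists of any fixed number of independent uniform points from a union of blocks. Define
\[
\widehat f(Y):=\sum_{Y'\subseteq Y}(-1)^{|Y|-|Y'|}f(P(Y')),\qquad
\mathcal Lf:=\E_\omega\int_{|Y|\leq2D}\widehat f\,\rho\dd\pi,\qquad
\pE:=\tfrac12(\E+\mathcal L).
\]
Then $\pE1=1$, and M\"obius inversion gives $\widehat{f^2}=\widehat f\star\widehat f$.

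Suppose that $f$ depends only on a set $J$ of at most $k$ blocks. Then $\widehat f(Y)=0$ unless all points of $Y$ lie in these blocks, which have $\lambda$-measure $\ell|J|$. The empty configuration contributes $\E f$ to $\mathcal Lf$. Therefore
\begin{equation}\label{eq:dom}
|\pE f-\E f|\leq\sum_{j\geq1}\frac{(2k\ell)^j}{j!}\,\E|f|\leq\E|f|.
\end{equation}

\paragraph{Squares.} Let $f$ have order $k$, and let $F$ be the restriction of $\widehat f$ to configurations with at most $D$ points. By the triangle inequality and \eqref{eq:hoeff},
\[
\E_\omega\int F^2\dd\pi\leq\sum_{j\geq0}\frac{(4k\ell)^j}{j!}\Bigl(\sum_J\|f_J\|\Bigr)^2\leq2(s+1)^k\|f\|^2.
\]
The functions $\widehat f\star\widehat f$ and $F\star F$ agree on configurations with at most $D$ points. Elsewhere their difference is bounded by $\sum_{J,J'}|\widehat{f_J}|\star|\widehat{f_{J'}}|$. On $j$ points, each summand is supported in at most $2k$ blocks, and it is bounded by a sum of $8^j$ products $|f_J(P(Y'))f_{J'}(P(Y''))|$. Each product has mean at most $\|f_J\|\|f_{J'}\|$. It follows that
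\[
\Bigl|\mathcal Lf^2-\E_\omega\int(F\star F)\rho\dd\pi\Bigr|\leq2\sum_{j>D}\frac{(16k\ell)^j}{j!}(s+1)^k\|f\|^2\leq2(16k\ell)^D(s+1)^k\|f\|^2.
\]
With \eqref{eq:roundhyp}, these estimates give $\mathcal Lf^2\geq-\frac12\|f\|^2$. Thus
\begin{equation}\label{eq:pos}
\pE f^2\geq\tfrac14\|f\|^2\qquad\text{for every $f$ of order $k$.}
\end{equation}

\paragraph{Counting functions.} This step is needed only if the certificate is not plain. Let $g$ be a counting function and let $h\neq0$, both of order $d$. Let $r$ be the least power of two with $2^r\geq8(s+1)^d$. Then $(r+2)d\leq12d^2\log m\leq k$. Expand $g^r$ into nonnegative terms and $h$ into its Hoeffding components. Each resulting term of $g^rh^2$ depends on at most $k$ blocks. By \eqref{eq:dom}, \eqref{eq:hoeff}, and \eqref{eq:pos},
\[
\pE[g^rh^2]\leq2\E\Bigl[g^r\Bigl(\sum_J|h_J|\Bigr)^2\Bigr]\leq2(s+1)^d\|h\|^2\leq2^r\pE h^2.
\]
Positivity also gives the Cauchy--Schwarz inequality $(\pE[g^jh^2])^2\leq\pE[h^2]\,\pE[g^{2j}h^2]$ for $j=1,2,4,\dots,r/2$. Iterating, we reach $(\pE[gh^2]/\pE h^2)^r\leq2^r$. In other words, $\pE[(2-g)h^2]\geq0$.

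\paragraph{The objective.} Applying $\pE$ to \eqref{eq:cert}, we find
\[
\Delta\geq\pE\|\A\x\|_2^2=\frac1s\sum_{b,b'}\pE G(p_b,p_{b'}).
\]
Each diagonal term is at least one, by \eqref{eq:dom} applied to $G(p_b,p_b)-1\geq0$. Let $b\neq b'$. The kernel $G$ has mean zero over each block. So $\E G(p_b,p_{b'})=0$ and, for $|Y|\leq2D$,
\[
\E_\omega G(P_b(Y),P_{b'}(Y))=\frac1{4D^2}\sum_{p\in Y\cap\Omega_b}\ \sum_{p'\in Y\cap\Omega_{b'}}G(p,p').
\]
The M\"obius transform of this function is supported on two-point configurations. Hence
\[
\pE G(p_b,p_{b'})=\frac{\ell^2s^2}{8D^2}\iint_{\Omega_b\times\Omega_{b'}}G\rho\dd\nu^2.
\]
Summing and using \eqref{eq:split}, we obtain $\Delta\geq1+\ell^2s\Gamma/(16D^2)$. \qed

\begin{thebibliography}{99}\small

\bibitem{BDMS} A.~S. Bandeira, E.~Dobriban, D.~G. Mixon, and W.~F. Sawin. Certifying the restricted isometry property is hard. \emph{IEEE Trans. Inform. Theory}, 59, 2013.

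\bibitem{BFMW} A.~S. Bandeira, M.~Fickus, D.~G. Mixon, and P.~Wong. The road to deterministic matrices with the restricted isometry property. \emph{J. Fourier Anal. Appl.}, 19, 2013.

\bibitem{BHKKMP} B.~Barak, S.~Hopkins, J.~Kelner, P.~Kothari, A.~Moitra, and A.~Potechin. A nearly tight sum-of-squares lower bound for the planted clique problem. \emph{SIAM J. Comput.}, 48, 2019.

\bibitem{BDFKK} J.~Bourgain, S.~Dilworth, K.~Ford, S.~Konyagin, and D.~Kutzarova. Explicit constructions of RIP matrices and related problems. \emph{Duke Math. J.}, 159, 2011.

\bibitem{CRT} E.~Cand\`es, J.~Romberg, and T.~Tao. Stable signal recovery from incomplete and inaccurate measurements. \emph{Comm. Pure Appl. Math.}, 59, 2006.

\bibitem{DKWB} Y.~Ding, D.~Kunisky, A.~S. Wein, and A.~S. Bandeira. The average-case time complexity of certifying the restricted isometry property. arXiv:2005.11270.

\bibitem{FR} S.~Foucart and H.~Rauhut. \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.

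\bibitem{JN} A.~Juditsky and A.~Nemirovski. On verifiable sufficient conditions for sparse signal recovery via $\ell_1$ minimization. \emph{Math. Program.}, 127, 2011.

\bibitem{Kir} J.~G. Kirkwood. Statistical mechanics of fluid mixtures. \emph{J. Chem. Phys.}, 3, 1935.

\bibitem{KZ} P.~Koiran and A.~Zouzias. Hidden cliques and the certification of the restricted isometry property. arXiv:1211.0665.

\bibitem{KK} Yu.~G. Kondratiev and T.~Kuna. Harmonic analysis on configuration space I. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 5, 2002.

\bibitem{KMR} F.~Krahmer, S.~Mendelson, and H.~Rauhut. Suprema of chaos processes and the restricted isometry property. \emph{Comm. Pure Appl. Math.}, 67, 2014.

\bibitem{KM} C.~K\"ummerle and D.~G. Mixon. Explicit restricted isometries with $k=m^{2/3-o(1)}$. arXiv:2611.14475.

\bibitem{Kun} D.~Kunisky. Positivity-preserving extensions of sum-of-squares pseudomoments. Preprint, 2020.

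\bibitem{Las} J.~B. Lasserre. Global optimization with polynomials and the problem of moments. \emph{SIAM J. Optim.}, 11, 2001.

\bibitem{MS} J.~A. Mingo and R.~Speicher. Sharp bounds for sums associated to graphs of matrices. \emph{J. Funct. Anal.}, 262, 2012.

\bibitem{MRX} S.~Mohanty, P.~Raghavendra, and J.~Xu. Lifting sum-of-squares lower bounds: degree-2 to degree-4. In \emph{Proc. STOC}, 2020.

\bibitem{MH} T.~Morita and K.~Hiroike. A new approach to the theory of classical fluids III. \emph{Progr. Theoret. Phys.}, 25, 1961.

\bibitem{PR} A.~Potechin and G.~Rajendran. Machinery for proving sum-of-squares lower bounds on certification problems. Preprint, 2020.

\bibitem{RRT} H.~Rauhut, J.~Romberg, and J.~A. Tropp. Restricted isometries for partial random circulant matrices. arXiv:1010.1847.

\bibitem{Tao} T.~Tao. Open question: deterministic UUP matrices. \emph{What's New}, July 2, 2007.

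\end{thebibliography}

\end{document}
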